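# Lattice homotopy types of arbitrary plumbed links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemi-Colvin proved that the doubly filtered lattice space of a negative definite plumbing forest with one arrow is an invariant of the knot it presents. We remove both hypotheses. For any plumbing forest presenting a link in a rational homology sphere, the multi-filtered lattice space, with its symmetries, depends only on the link and on the number of positive eigenvalues of the plumbing. Each additional positive eigenvalue suspends it once. For a class of links containing all generalized algebraic links in rational homology spheres, we also prove strict naturality under all orientation-preserving diffeomorphisms.

## 1. Introduction

A *plumbing forest* $\Gamma$ is a finite forest with vertex set $V\sqcup A$ (weighted vertices and arrows), together with a symmetric integral form on $\Lambda=\mathbb Z^V\oplus\mathbb Z^A$. Adjacent vertices pair to $\pm1$, and other distinct vertices pair to $0$. The weight of $v\in V$ is $m_v=v\cdot v$. Self-pairings of arrows are ignored. Arrows may have any degree, and $A$ may be empty.

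Take an oriented unknot for each vertex, clasp these along the edges, and do $m_v$-surgery for each $v\in V$. This gives a manifold $Y$, in which the arrows form a link $L$. We always assume that the form is nondegenerate on $\mathbb Z^V$, so that $Y$ is a rational homology sphere. Let $\sigma$ be its signature on $\mathbb Z^V$, and $b(\Gamma)$ its number of positive eigenvalues. All diffeomorphisms of pairs $(Y,L)$ preserve the orientation of $Y$.

### Previous results

Némethi [N1] introduced lattice cohomology and proved its invariance for negative definite graphs. Ozsváth, Stipsicz and Szabó [OSS1] added the knot filtration. Lattice complexes of indefinite graphs appear in [G, OSS2]. The best invariance results I know are the following.

* **Spaces.** For negative definite $\Gamma$ with $|A|=1$, Niemi-Colvin [NC1] proved that the doubly filtered homotopy type, with its involutions $J$ and $J_{v_0}$, is a knot invariant. He also proved naturality, up to contractible choice, under "graph-induced" diffeomorphisms and isotopies. See also [Ja, NC2]. Némethi's filtration for links [N2] is a different one. It requires definiteness and depends on extra decorations.
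* **Chain complexes over $\mathbb F_2$.** For arbitrary trees, Zemke [Z] and Borodzik–Liu–Zemke [BLZ] identified the completed lattice and link lattice complexes with Heegaard Floer and link Floer complexes. This gives invariance of those complexes. It does not give invariance of the spaces, of the integral homology, or of the grading by cube dimension.

### The lattice diagram

Call $\xi\in\mathbb Q^V$ *half-characteristic* if $2\xi\cdot v\in m_v+2\mathbb Z$ for all $v\in V$. The $\mathrm{Spin}^c$ structures on $Y$ are the cosets $\mathfrak t$ of $\mathbb Z^V$ consisting of such vectors. Each coset is the vertex set of a decomposition of $\mathbb R^V$ into unit cubes.

For $x\in\Lambda\otimes\mathbb R$, let $x^\flat$ be its orthogonal projection to $\mathbb R^V$, and put
$$h(x)=x^\flat\cdot x^\flat-\sigma/4 .$$
The class $\rho(\mathfrak t)=h(\mathfrak t)\in\mathbb Q/2\mathbb Z$ is the usual invariant $(c_1^2-\sigma)/4$ of $(Y,\mathfrak t)$. For $\varepsilon\in\mathbb Z^A=H_1(L)$, the coset $\mathfrak t+\varepsilon^\flat$ is $\mathfrak t+\mathrm{PD}[\varepsilon]$. The rational linking numbers of $L$ are $\mathrm{lk}(a,a')=a\cdot a'-a^\flat\cdot a'^\flat$.

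An *index* is a triple $\iota=(\mathfrak t,F,N)$. Here $F\subset\mathbb Z^A$ is the vertex set of a unit cube of any dimension, and $N\colon F\to\mathbb Q$ satisfies two conditions:
$$N(\varepsilon)\in\rho(\mathfrak t+\varepsilon^\flat),\qquad N(\varepsilon)+2\sum_{a<a'}\mathrm{lk}(a,a')\,\varepsilon_a\varepsilon_{a'}\ \text{ is affine on }F.$$
Let $S_\Gamma(\iota)\subset\mathbb R^V$ be the union of the cubes all of whose vertices $\xi\in\mathfrak t$ satisfy
$$h(\xi+\varepsilon)\ge N(\varepsilon)\quad\text{for all }\varepsilon\in F.$$

There is an inclusion $S_\Gamma(\mathfrak t,F,N)\subset S_\Gamma(\mathfrak t,F',N')$ whenever $F'\subset F$ and $N'\le N|_{F'}$. The group $G=\mathbb Z^A\rtimes\{\pm1\}$ acts on the indices and on the spaces by
$$(\xi,\varepsilon)\mapsto(\pm\xi-\eta^\flat,\ \pm\varepsilon+\eta),\qquad\eta\in\mathbb Z^A.$$
We call this $G$-equivariant diagram $S_\Gamma$. Its indices and its group depend only on $(Y,L)$, so such diagrams can be pulled back along diffeomorphisms.

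For a knot, $F=\{0,1\}$ gives the doubly filtered space of [NC1], with characteristic vectors $2\xi$. The choice $F=\{0\}$ gives the lattice space of $Y$. The reflections $\varepsilon\mapsto-\varepsilon$ and $\varepsilon\mapsto1-\varepsilon$ are $J$ and $J_{v_0}$.

Write $\simeq$ for a zigzag of $G$-equivariant natural transformations that are homotopy equivalences at every index. Write $\Sigma X=S^0*X$ for unreduced suspension, with $G$ permuting the poles through $G\to\{\pm1\}$.

### New results

**Theorem A (invariance).** *Let $\Gamma,\Gamma'$ be any plumbing forests as above, and let $f\colon(Y,L)\to(Y',L')$ be a diffeomorphism. If $k=b(\Gamma')-b(\Gamma)\ge0$, then*
$$f^*S_{\Gamma'}\simeq\Sigma^kS_\Gamma .$$
*For knots with $k=0$, this is realised by a doubly filtered homotopy equivalence commuting up to filtered homotopy with $J$ and $J_{v_0}$.*

The invariance theorem of [NC1] is the case $|A|=1$, $b(\Gamma)=b(\Gamma')=0$. The class of links in Theorem A is closed under mirror images and connected sums, and it contains all iterated torus links.

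The suspension is necessary. For $S^3$, the empty graph gives a point when $N\le0$ and the empty set otherwise. A single $+1$ vertex gives a line and two rays, respectively.

A *node* is a weighted vertex of degree at least $3$. Call $\Gamma$ *reduced* if all other weighted vertices have weight at most $-2$. A *crosscap* is a node $c$ of weight $-1$ with exactly three neighbours: two leaves $p,q$ of weight $-2$, and a node $v$.

**Theorem B (strict naturality).** *To every diffeomorphism $f$ between pairs presented by reduced forests without crosscaps, one can assign an equivariant cubical isomorphism $f_\sharp\colon S_\Gamma\to f^*S_{\Gamma'}$. It depends only on the isotopy class of $f$, and $(f'f)_\sharp=f'_\sharp f_\sharp$. No choices are involved unless the link exterior has a closed summand with finite nontrivial fundamental group.*

*Such a presentation exists for every pair with a negative definite presentation, and for every plumbed link with $4\nmid|H_1(Y)|$.*

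In particular, the restriction to graph-induced maps in [NC1] is unnecessary.

**Theorem C (homology).** *For each $j$, the locally finite homology groups $H^{\mathrm{lf}}_{j+b(\Gamma)}(S_\Gamma(\iota);\mathbb Z)$ are finitely generated. Together with the maps induced by the inclusions, they are invariants of $(Y,L)$ up to isomorphism.*

For $F=\{0,1\}^A$, the product over $\mathfrak t$ and $N$ of the locally finite chain complexes with $\mathbb F_2$ coefficients is, in other notation, the link lattice complex of [BLZ]. Theorem C therefore refines the link Floer homology of these links to an integral invariant with one more grading.

To prove Theorem A, we first show that any forest can be reduced by two moves, one preserving $S_\Gamma$ and one desuspending it (§3). We then account for every diffeomorphism between reduced forests (§§4–5).

## 2. Preliminaries

Fix an index $\iota$. The *points* of a cube $\square$ are the vectors $x=\xi+\varepsilon$ with $\xi$ a vertex of $\square$ and $\varepsilon\in F$. They form a product set, in which each coordinate takes one value or two consecutive values. Put
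$$w(x)=\tfrac12\bigl(N(\varepsilon)-h(x)\bigr)\in\mathbb Z .$$
Then $\square\subset S_\Gamma(\iota)$ exactly when $w\le0$ at all points of $\square$.

Expand $h(x)=\xi\cdot\xi+2\xi\cdot\varepsilon+\varepsilon^\flat\cdot\varepsilon^\flat-\sigma/4$. The condition on $N$ cancels the mixed terms $a^\flat\cdot a'^\flat$, leaving
$$w(x)=\sum_{u\in V\sqcup A}\psi_u(x_u)-\sum_{\text{edges }uv}(u\cdot v)\,x_ux_v \tag{1}$$
for some functions $\psi_u$ of one variable.

The following projection argument goes back to Némethi [N1].

**Lemma 2.1.** *Let $X\subset\mathbb R^n\times\mathbb R$ be the union of all cubes whose vertices lie in a given set. For a cube $\square$ of $\mathbb R^n$, let $I_\square$ be the set of lattice values $k$ with $\square\times\{k\}\subset X$. Suppose each $I_\square$ consists of consecutive values. Then the projection from $X$ to $\bigcup\{\square:I_\square\ne\emptyset\}$ is a homotopy equivalence.*

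*Proof.* If $k\in I_\square$, then $k\in I_{\square'}$ for every face $\square'$ of $\square$. The preimage of $\square$ is $\bigcup_{\square'}\square'\times\operatorname{conv}I_{\square'}$, which deformation retracts vertically onto $\square\times\{k\}$. So the preimage of every closed cell is a contractible subcomplex. Apply the gluing lemma cell by cell and pass to the union. ∎

Coordinate projections commute with the inclusions and intertwine the $G$-actions. So Lemma 2.1 gives equivalences of diagrams.

We have $H_1(Y)=D/\mathbb Z^V$, where $D\subset\mathbb Q^V$ is the dual lattice. The meridian $\mu_v$ corresponds to the functional $x\mapsto x_v$. The next fact is standard (compare [LW]).

**Lemma 2.2.** *Let $f\colon Y\to Y'$ be a diffeomorphism. A bijection $\mathrm{Spin}^c(Y)\to\mathrm{Spin}^c(Y')$ that preserves $\rho$ and is affine over $f_*\colon H_1(Y)\to H_1(Y')$ is the bijection induced by $f$.*

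*Proof.* The two bijections differ by translation by some $\beta\in D$. Since both preserve $\rho$, we have $2\xi\cdot\beta+\beta\cdot\beta\in2\mathbb Z$ for all half-characteristic $\xi$. Replacing $\xi$ by $\xi+y$ gives $y\cdot\beta\in\mathbb Z$ for all $y\in D$. Hence $\beta\in\mathbb Z^V$. ∎

A *signed isomorphism* of forests is an isometry sending weighted vertices to $\pm$ weighted vertices and arrows to $\pm$ arrows. It is induced by a diffeomorphism, and it gives a cubical isomorphism of diagrams. Since $\Gamma$ is a forest, we may use signed isomorphisms to choose the edge signs at will.

## 3. The two moves

Let $e\in V$ have degree at most $2$. We use two moves $\Gamma\rightsquigarrow\Gamma'$ from Neumann's calculus [Ne].

**Blow-down** ($m_e=-1$). Arrange that $e\cdot u=1$ for the neighbours $u$ of $e$. Let $\Lambda'=e^\perp$, with basis $u+(u\cdot e)e$ for $u\ne e$. Then $b(\Gamma')=b(\Gamma)$ and $\sigma'=\sigma+1$. If $\pi$ forgets the coordinate $x_e$, then
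$$h(x)=h'(\pi x)-(x\cdot e)^2+\tfrac14. \tag{2}$$

**Zero move** ($m_e=0$). By nondegeneracy, $e$ has a weighted neighbour $v$. Arrange that $x\cdot e=x_v-x_u$, where $u$ is the other neighbour. If there is no other neighbour, read $x_u=0$. Let $\Lambda'=e^\perp/\mathbb Ze$. Its basis is obtained by deleting $e$ and $v$, and replacing $u$, if present, by $u+v$. The span of $e,v$ is unimodular and indefinite, so $b(\Gamma')=b(\Gamma)-1$ and $\sigma'=\sigma$. If $\pi$ forgets $x_e$ and $x_v$, then
$$h(x+ke)=h(x)+2k\,x\cdot e,\qquad h(x)=h'(\pi x)\ \text{ when }x\cdot e=0. \tag{3}$$

In both cases $\Gamma'$ is a forest. Kirby moves give a diffeomorphism of pairs that preserves the meridians of the surviving vertices. The map $\pi$ induces a bijection of $\mathrm{Spin}^c$ structures, which preserves $\rho$ by (2) or (3). By Lemma 2.2, it is the bijection induced by the diffeomorphism. We use it to identify the indices. Finally, $\pi$ carries $(\mathbb R^V)^\perp$ onto $(\mathbb R^{V'})^\perp$ and preserves the arrow coordinates, so it is $G$-equivariant.

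**Proposition 3.1.** *For a blow-down, $S_\Gamma\simeq S_{\Gamma'}$.*

*Proof.* Write $y=\pi x$, $k=x_e$ and $s=\sum_{u\sim e}y_u$. Then $s-k=x\cdot e\in\mathbb Z+\frac12$, and (2) gives
$$w(y,k)=w'(y)+\tfrac12\bigl((s-k)^2-\tfrac14\bigr).$$
The last term is nonnegative and convex in $k$. So Lemma 2.1 applies, and the image lies in $S_{\Gamma'}(\iota)$. It remains to show that $I_\square\neq\emptyset$ for each cube $\square\subset S_{\Gamma'}(\iota)$.

If $s$ takes at most two values on $\square$, some $k$ makes the last term vanish at all points.

Otherwise $e$ has two neighbours $u,v$, both coordinates vary, and $s$ takes values $r,r+1,r+2$. Let $W_{ij}\le0$ be the maximum of $w'$ over the points where $(y_u,y_v)$ exceeds its least value by $(i,j)\in\{0,1\}^2$. The edge $uv$ of $\Gamma'$ is positive and separates $u$ from $v$. So (1) gives
$$W_{00}+W_{11}=W_{01}+W_{10}-1\le-1.$$
These are integers, so $W_{11}\le-1$ or $W_{00}\le-1$. In the first case take $k=r+\frac12$. The last term is then $0,0,1$ for $s=r,r+1,r+2$, so $k\in I_\square$. In the second case take $k=r+\frac32$. ∎

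**Proposition 3.2.** *For a zero move, $S_\Gamma\simeq\Sigma S_{\Gamma'}$.*

*Proof.* First forget only $k=x_e$. By (3), $w$ is affine in $k$ with integer slope $x_u-x_v$. So Lemma 2.1 applies. Call the image $T$. We claim:

$(*)$ *A cube $\square$ lies in $T$ if and only if $w'\le0$ at those points of $\square$ where $x_u=x_v$.*

Necessity follows from (3). For sufficiency, suppose first that $x_u-x_v$ does not take both signs on $\square$. Then a sufficiently large positive or negative $k$ lies in $I_\square$.

Otherwise $x_u$ and $x_v$ range over the same pair $\{r,r+1\}$. Let $W_{ij}(k)$ be the maximum of $w$ over the points with $(x_u,x_v)=(r+i,r+j)$. Deleting $e$ separates $u$ from $v$, so (1) gives
$$W_{01}(k)+W_{10}(k)=W_{00}(k)+W_{11}(k)\le0.$$
The integer $W_{01}(k)$ has slope $-1$ in $k$. Choose $k$ with $W_{01}(k)=0$. Then $W_{10}(k)\le0$, which proves $(*)$.

Now cover $T$ by two closed subpolyhedra:
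$$T_\pm=\begin{cases}\{\xi\in T:\ \pm(\xi_v-\xi_u)\ge0\}&\text{if $u\in V$ or $u$ is absent},\\ \{\xi\in T:\ \pm(\xi_v-\varepsilon_u)\ge-\frac12\ \text{ for all }\varepsilon\in F\}&\text{if }u\in A.\end{cases}$$
The inclusions of the diagram respect $T_+$ and $T_-$. Translations in $G$ preserve $x\cdot e$, so they also respect $T_+$ and $T_-$. Reflections exchange the two.

The vertices of the smallest cube containing $\xi$ are the lattice points at sup-distance less than $1$ from $\xi$. So for $\xi\in T_+$, condition $(*)$ tests the following common values $r=x_u=x_v$:

* those with $\xi_v-1<r<\xi_u+1$, in the first case;
* those $r=\varepsilon_u$ with $\xi_v-1<r$, in the second case.

This set of values shrinks as $\xi_v$ increases, and it is eventually empty. Hence increasing $\xi_v$ deformation retracts $T_+$ onto a half-space. So $T_+$ is contractible, and by symmetry so is $T_-$.

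By $(*)$, the intersection $T_+\cap T_-$ is the product of $S_{\Gamma'}(\iota)$ with a point or a closed interval, and $\pi$ is the projection. We obtain natural equivariant homotopy equivalences
$$S_\Gamma\to T\leftarrow\operatorname{hocolim}\bigl(T_+\leftarrow T_+\cap T_-\to T_-\bigr)\to\Sigma S_{\Gamma'}.\qquad∎$$

**Corollary 3.3.** *For every $\Gamma$ there is a reduced forest $\Gamma_0$ presenting the same pair, with $b(\Gamma_0)\le b(\Gamma)$ and $S_\Gamma\simeq\Sigma^{\,b(\Gamma)-b(\Gamma_0)}S_{\Gamma_0}$.*

*Proof.* Induct lexicographically on $(b(\Gamma),|V|)$. Suppose $e\in V$ has degree at most $2$ and $m_e\ge-1$. If $m_e=-1$, blow it down. Otherwise blow up an edge at $e$ repeatedly until $m_e=0$, starting with the blow-up that attaches a leaf if $e$ is isolated. Then perform a zero move, which lowers $b$. ∎

For closed manifolds, the minimality of $b$ for normal forms also appears in [Le].

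## 4. Crosscaps

Crosscaps give rise to diffeomorphisms that do not come from signed isomorphisms. This section supplies the corresponding equivalences. Take all edges positive.

Let $c$ be a crosscap with leaves $p,q$ and node $v$. Put $z=2c+p+q$. Then $z\cdot z=0$ and $x\cdot z=2x_v$. So on a given $\mathfrak t$, either $x_v\in\mathbb Z$ or $x_v\in\mathbb Z+\frac12$. Let $y$ denote the coordinates other than $x_c,x_p,x_q$. Completing squares gives
$$w(x)=w_0(y)-x_cy_v+\tfrac14\bigl((x\cdot p)^2+(x\cdot q)^2\bigr). \tag{4}$$

**Lemma 4.1.** *Forgetting $x_c,x_p,x_q$ is an equivalence from $S_\Gamma$ onto the diagram $T$ formed by the cubes $\square$ satisfying the following condition.*

1. *Integral case: $w_0+\frac14\le0$ at all points of $\square$ with $y_v=0$.*
2. *Half-integral case: if $y_v$ takes both values $\pm\frac12$ on $\square$, then $W_++W_-\le0$. Here $W_\pm$ is the maximum of $w_0$ over the points with $y_v=\pm\frac12$.*

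*Proof.* The function $w$ is convex in $x_p$, and $x\cdot p=x_c-2x_p$ is an integer. For two consecutive values of $x_c$, a single value of $x_p$ minimises $|x\cdot p|$ for both. So Lemma 2.1 lets us forget $x_p$ and replace $(x\cdot p)^2$ by its minimum. Do the same for $q$. The resulting integer-valued function is
$$w_0(y)-x_cy_v+\gamma(x_c),$$
where $4\gamma$ is the number of odd integers among $x\cdot p$ and $x\cdot q$.

We have $x\cdot p+x\cdot q=2y_v-2x\cdot c$, and $2x\cdot c$ is odd. So $\gamma=\frac14$ in the integral case, and $\gamma$ alternates between $0$ and $\frac12$ in the half-integral case. In both cases the function is monotone in $x_c$, so Lemma 2.1 applies once more.

If $y_v\ne0$, the function tends to $-\infty$ as $x_cy_v\to+\infty$. This settles every cube except those on which $y_v$ takes both values $\pm\frac12$. For these we need $k$ with
$$W_+-\tfrac k2+\gamma(k)\le0,\qquad W_-+\tfrac k2+\gamma(k)\le0.$$
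Adding the inequalities shows that $W_++W_-\le0$ is necessary. It is also sufficient. Indeed, among the $k$ with $\gamma(k)=0$, the number $W_+-k/2$ takes every integer value, so we can make it $0$. ∎

Let $u\ne c$ be a neighbour of $v$, and let $B$ be the component of $\Gamma-v$ containing $u$. The *mutation* of $B$ is the linear map $\varphi$ given by
$$\varphi(u)=-u+z,\qquad \varphi(u')=-u'\quad(u'\in B,\ u'\ne u),$$
and fixing all other vertices. Since $z\cdot v=2$ and $z$ is orthogonal to every other vertex, $\varphi$ is an isometric involution. It preserves $\mathbb Z^V$ and acts by sign changes on $\Lambda/\mathbb Z^V=\mathbb Z^A$. So it acts on the indices and on $G$.

**Proposition 4.2.** *For a mutation $\varphi$, we have $\varphi^*S_\Gamma\simeq S_\Gamma$.*

*Proof.* On the coordinates $y$, the map $\varphi$ just negates $y_B$, and this intertwines the $G$-actions. By Lemma 4.1, it suffices to show that it carries $T(\iota)$ onto $T(\varphi\iota)$.

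By (1), we can write $w_0(y)=\alpha(y_B)-y_uy_v+\beta$, with $\beta$ independent of $y_B$. Let $\tilde w$ and $\tilde w_0$ be the functions for the index $\varphi\iota$. We have $\tilde w(\varphi x)=w(x)$. Also $\varphi$ preserves $x\cdot p$ and $x\cdot q$, and it adds $2x_u$ to $x_c$. So (4) gives
$$\tilde w_0(\varphi y)=\alpha(y_B)+y_uy_v+\beta .$$
Condition 1 of Lemma 4.1 is therefore unchanged. In condition 2, the branch $B$ contributes $\max(\alpha-y_u/2)+\max(\alpha+y_u/2)$ to $W_++W_-$ for both indices. ∎

Let $\mathsf H$ be the six-vertex tree formed by two adjacent crosscaps. It presents the flat Hantzsche–Wendt manifold.

**Proposition 4.3.** *Let $\Gamma=\mathsf H\sqcup\Gamma_2$, and let $f$ be induced by a self-diffeomorphism of the summand presented by $\mathsf H$. Then $f^*S_\Gamma\simeq S_\Gamma$.*

*Proof.* Let $c,v$ be the two crosscaps. Put $w_2=(N-h_{\Gamma_2})/2$. Forget the two leaves at $v$ as in the proof of Lemma 4.1. Since $\sigma(\mathsf H)=-4$, we obtain (4) with
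$$w_0=w_2+\gamma'(y_v)-\tfrac12 .$$
Here $0\le\gamma'\le\frac12$, and consecutive values of $\gamma'$ sum to $\frac12$.

Now apply the proof of Lemma 4.1 at $c$. Condition 1 says that the integer $w_2+\gamma'(0)-\frac14$ is nonpositive, which is equivalent to $w_2\le\frac14$. Condition 2 also says that $w_2\le\frac14$ at all points.

Let $X\subset\mathbb R^{V_2}$ be the union of the cubes on which $w_2\le\frac14$. Then
$$T=\{|y_v|\ge r\}\cup(\mathbb R\times X),\qquad r\in\{1,\tfrac12\}.$$
Cutting along $y_v=0$, as in Proposition 3.2, gives $S_\Gamma\simeq\Sigma X$. The definition of $X$ does not involve the $\mathrm{Spin}^c$ structure on the $\mathsf H$ summand. Hence $f^*X=X$. ∎

## 5. Diffeomorphisms between reduced forests

The method of this section is that of Neumann [Ne] and Popescu-Pampu [PP]. The latter proved that the minimal plumbing structure of a closed singularity link is invariant under diffeomorphisms. We need a version that allows arrows and indefinite forms, and that controls the action on homology.

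We use these standard facts about compact oriented 3-manifolds.

* **(T1)** A diffeomorphism between connected sums of irreducible manifolds other than $S^3$, with empty or toral boundary, is isotopic to a composite of slides and a connected sum of diffeomorphisms between summands [M1]. Slides fix the boundary and preserve the free homotopy classes of loops lying in summands.
* **(T2)** Suppose incompressible tori cut an irreducible manifold into Seifert pieces, none of them $T^2\times I$. If no two adjacent pieces admit fibrations agreeing on a common torus, then the tori form the JSJ family, which is unique up to isotopy [H, W].
* **(T3)** A Seifert fibration of a manifold with boundary is unique up to isotopy, except on $S^1\times D^2$, on $T^2\times I$, and on the twisted $I$-bundle $K$ over the Klein bottle. The manifold $K$ has two fibrations, over $D^2(2,2)$ and over the Möbius band [Jc, Ch. VI].
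* **(T4)** A diffeomorphism of closed Seifert manifolds not covered by $S^3$, $S^2\times\mathbb R$ or $T^3$ is homotopic to a fibre-preserving one [S, Thm. 3.9].
* **(T5)** The Heegaard torus of a lens space is unique up to isotopy [B]. A diffeomorphism between spherical manifolds fibred over $S^2$ with three singular fibres is isotopic to a fibre-preserving one.

The last assertion holds because such a diffeomorphism is isotopic to an isometry [M2]. Indeed, these fibrations are quotients of the Hopf fibration by subgroups of $S^1\cdot S^3$. Their images in $SO(3)\times SO(3)$ are cyclic in the first factor and noncyclic in the second, so an isometry preserves the factors. It preserves the Hopf circle if the cyclic image is nontrivial. Otherwise it can be isotoped by left multiplications until it does.

Let $M$ be the exterior of $L$, and let $\mu_u\subset M$ be the meridian of the vertex $u$. Say that $f$ *realises* a signed isomorphism $u\mapsto\pm u'$ if, with these same signs:

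* $f(\mu_u)$ is freely homotopic in $M'$ to $\mu_{u'}^{\pm1}$ for every vertex $u$;
* $f(L_a)=\pm L'_{a'}$ for every arrow $a$.

**Proposition 5.1.** *The exterior of a reduced tree is irreducible and not simply connected. Let $\Gamma,\Gamma'$ be reduced trees, and let $f$ be a diffeomorphism between their pairs.*

*(a) If $\Gamma$ has no crosscap, then $f$ realises a signed isomorphism.*

*(b) If $\Gamma\cong\mathsf H$, then $\Gamma'\cong\mathsf H$.*

*(c) In the remaining cases, $f$ acts on $H_1(Y)$ and $H_1(L)$ as a composite of signed isomorphisms and mutations.*

*Proof.* Take all edges positive. The exterior is a union of circle bundles $M_u$ with fibres $\mu_u$. The base of $M_u$ is a sphere with one hole for each edge at $u$, and one more hole if $u\in A$.

On the torus of an edge $uv$, the classes $(\mu_u,\mu_v)$ form a basis. Its orientation relative to that of $\partial M_u$ is the same for all edges. For $v\in V$ we have
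$$m_v\mu_v+\sum_{u\sim v}\mu_u=0\quad\text{in }H_1(M_v). \tag{5}$$

**Step 1: strings.** Call nodes and arrows *special*. A *string* is a maximal path $u_1,\dots,u_k$ of non-special vertices, or an edge between special vertices, in which case $k=0$. Let $u_0,u_{k+1}$ be the special vertices at its ends, where they exist.

In the homology of a torus of the string, the meridians satisfy
$$\mu_{i-1}+m_{u_i}\mu_i+\mu_{i+1}=0 .$$
At an end with no special vertex, $\mu_0$ or $\mu_{k+1}$ denotes the class that bounds in the solid torus at that end.

Since all $m_{u_i}\le-2$, the classes $\mu_0,\mu_{k+1}$ span a strictly convex cone, and they are oriented like $\mu_0,\mu_1$. The $\mu_i$ are the successive lattice points on the compact boundary of the convex hull of the nonzero lattice points in this cone [PP, §4]. Consequently:

$(**)$ *An orientation-preserving isomorphism between the lattices of two strings that matches their end classes up to sign also matches their lengths and weights. It sends every $\mu_i$ to $\pm\mu_i'$, with one common sign.*

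The determinant $|\mu_0\wedge\mu_{k+1}|$ is $1$ only for $k=0$. It is $2$ only for a single vertex of weight $-2$.

**Step 2: paths.** Suppose there is no node and no arrow of degree at least $2$. Then $M$ is a lens space, a solid torus or $T^2\times I$, according as there are zero, one or two arrows. A single arrow is the unknot, where (a) is immediate. Otherwise the end classes of the one string are link meridians or meridians of solid tori. The map $f$ preserves these up to sign, using (T5) for lens spaces. Step 3 shows that no other reduced tree has such an exterior. So $(**)$ gives (a).

**Step 3: the JSJ decomposition.** For each node, and each arrow of degree at least $2$, let $P_u$ be $M_u$ together with the solid tori of the strings running from $u$ to weighted leaves. The base of $P_u$ has genus zero, and it has at least three holes and cone points in total. Thus $P_u$ has incompressible boundary and is not one of the manifolds of Step 2. The pieces are irreducible, since a closed one is a rational homology sphere with at least three singular fibres. Hence $M$ is irreducible.

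By Step 1, the given fibres of adjacent pieces differ. By (T3), another fibration is available only when $P_u\cong K$. If such a piece borders another piece, then $u$ is a node with two $-2$ leaves and one further string. The Möbius fibre is the boundary slope that is torsion in $H_1(K)$. By (5), this slope is $(m_u+1)\mu_0+\mu_1$.

This class equals $\pm\mu_{k+1}$ only if $k=0$ and $m_u=-1$. In that case the adjacent vertex is not an arrow, since otherwise $z$ would lie in the radical of $\mathbb Z^V$. So $u$ is a crosscap. Two Möbius fibres cannot agree, since that would give $b_1(Y)>0$.

A node carries at most one crosscap, because two would put $z-z'$ in the radical. A node carrying a crosscap is itself a crosscap only in $\mathsf H$. So for $\Gamma\not\cong\mathsf H$, fact (T2) shows that the JSJ pieces are the $P_u$, with each crosscap piece merged into the piece of its node.

A merged piece has base $\mathbb{RP}^2$, with at least two holes and cone points in total. Write $\widetilde M_v=M_v\cup P_c$. This is a circle bundle over a punctured $\mathbb{RP}^2$. Filling its boundary along the slopes $\mu_u$, for $u\sim v$ and $u\neq c$, gives the bundle of Euler number $m_v$ (move R2 of [Ne]).

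Suppose $M$ is closed and Seifert fibred. If its base is $S^2$, then its Euler number is nonzero. If its base is $\mathbb{RP}^2$, then it is aspherical. It is flat only for base $\mathbb{RP}^2(2,2)$ and Euler number $m_v+1=0$, and this is the tree $\mathsf H$. That proves (b). It also shows that (T4) or (T5) applies in all other closed Seifert cases.

**Step 4: recovering the graph.** By (T2)–(T5), we may deform $f$ so that it preserves the pieces and their fibrations. It also preserves the link meridians, and the piece of an arrow is distinguished by having such a meridian as its fibre. So $f$ matches up arrows, nodes, crosscaps and strings.

By $(**)$, the map $f$ preserves the weights on strings and acts by a sign on each string not incident to a crosscap. Let $u$ be a special vertex that neither is nor carries a crosscap. The signs of the strings at $u$ agree, because $\mu_u$ has infinite order in $H_1(M_u)$. If $u$ is a node, (5) then gives $m_u=m_{u'}$. If $u$ is an arrow, the orientation of $L_u$ changes by the same sign as $\mu_u$. This proves (a).

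At a node $v$ carrying a crosscap, the Euler number in Step 3 gives $m_v=m_{v'}$. So in case (c) we may identify $\Gamma'$ with $\Gamma$.

**Step 5: mutations.** Cut $M$ along the tori of all edges not incident to crosscaps. The resulting blocks are the $\widetilde M_v$ and the remaining $M_u$. On the first homology of each cutting torus and each block $M_u$, the map $f$ acts by a sign. By (5),
$$H_1(\widetilde M_v)=\Bigl\langle\mu_p,\ \mu_v,\ \mu_u\ (u\sim v,\ u\ne c)\ \Bigm|\ 2\mu_v=0,\ \ 2\mu_p+m_v\mu_v+\sum\mu_u=0\Bigr\rangle,$$
with $\mu_c=2\mu_p$ and $\mu_q=\mu_p+\mu_v$. Its torsion subgroup is $\{0,\mu_v\}$.

The action of the mutation of $B$ on $H_1(Y)$ lifts to these groups. It is $-1$ on the blocks and tori of $B$, including the torus of $uv$. On $H_1(\widetilde M_v)$ it sends $\mu_u\mapsto-\mu_u$ and $\mu_p\mapsto\mu_p+\mu_u$, and it fixes the other generators. Elsewhere it is the identity.

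Compose with $-1$ if necessary, so that the sign on one cutting torus is positive. As we move outward through the tree, the sign can change only across a block $\widetilde M_v$, and a mutation corrects each such change. After these corrections, the action is trivial on $H_1(L)$, on every block $M_u$, and on the boundary classes of each $\widetilde M_v$.

The corrected action therefore fixes $2\mu_p$. So it sends $\mu_p$ to $\mu_p$ or to $\mu_p+\mu_v=\mu_q$. The second possibility is the graph automorphism exchanging $p$ and $q$. Meridians generate $H_1(Y)$, so (c) follows. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose first that both forests are reduced. The exterior of a forest is the connected sum of the exteriors of its trees. By (T1) and Proposition 5.1, the two forests are isomorphic, so $k=0$.

Moreover, $f$ acts on $H_1(Y)$ and $H_1(L)$ as a composite of signed isomorphisms, mutations, and self-diffeomorphisms of $\mathsf H$ summands. All of these preserve $\rho$. By Lemma 2.2, the composite acts on indices exactly as $f$ does. Propositions 4.2 and 4.3 now give $f^*S_{\Gamma'}\simeq S_\Gamma$.

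In general, apply Corollary 3.3 to both forests. The two reductions have the same value $b_0$ of $b$. Hence
$$f^*S_{\Gamma'}\simeq\Sigma^{\,b(\Gamma')-b_0}S_{\Gamma_0}\simeq\Sigma^kS_\Gamma .$$

For the last assertion, fix $\mathfrak t$ and $F$ with $|F|\le2$. Each cube lies in $S_\Gamma(\mathfrak t,F,N)$ exactly when $N$ is at most one particular admissible function. So this restricted diagram is built from free cells, and it is cofibrant in the projective model structure. A zigzag between two such diagrams is represented by a filtered homotopy equivalence, unique up to filtered homotopy. Our zigzag commutes with $G$ and with the passage from $F=\{0,1\}$ to $F=\{0\}$. The equivalence therefore commutes with $J_{v_0}$ up to doubly filtered homotopy, and with $J$ up to singly filtered homotopy. ∎

**Proof of Theorem B.** Take all edges positive. By (T1) and Proposition 5.1(a), the map $f$ realises a signed isomorphism. By Lemma 2.2, any such isomorphism acts on indices as $f$ does. So it gives a cubical isomorphism $S_\Gamma\to f^*S_{\Gamma'}$.

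Realisation is invariant under isotopy and compatible with composition. The isomorphisms realised by $f$ thus form a coset of the normal subgroup $R(\Gamma)$ of signed automorphisms realised by the identity.

Let $\varphi\in R(\Gamma)$. It fixes every arrow, with positive sign. It also preserves every component without arrows. Indeed, such a component has a meridian that is nontrivial in its free factor of $\pi_1M$, and nontrivial elements of different free factors are not conjugate.

Call a component *spherical* if it has no arrows and finite fundamental group. We claim that $\varphi$ is the identity on every other component. This is clear for a path ending in an arrow.

In the remaining cases, the meridian $\mu_l$ of a weighted leaf $l$ is a singular fibre of some $P_u$. Its image in the infinite orbifold group of the base is a nontrivial torsion element. So it is not conjugate into a boundary torus of $P_u$. By Bass–Serre theory, any conjugacy between $\mu_l$ and $\mu_{l'}^{\pm1}$ takes place within one piece. Distinct cone points give non-conjugate subgroups, so $l=l'$. Also $\mu_l$ is not conjugate to its inverse, because a power of it is central and of infinite order in $\pi_1P_u$. So $\varphi$ fixes all leaves with positive sign, which proves the claim.

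Hence $R(\Gamma)$ is the product of the groups $R(\Gamma_j)$ over the spherical components $\Gamma_j$. If there are none, $f$ realises a unique signed isomorphism, which we call $f_\sharp$.

A spherical tree is a path or a star with three legs. Its group of signed automorphisms is therefore $\{\pm1\}$, $\{\pm1\}\times\mathbb Z/2$ or $\{\pm1\}\times\mathfrak S_3$. In these groups every normal subgroup has a complement. Fix once and for all:

* a model for each isomorphism class of spherical trees;
* a complement to $R$ for each model;
* an identification of each spherical component with its model.

Exactly one isomorphism realised by $f$ lies in the chosen complements on all spherical components. Call it $f_\sharp$. This condition is closed under composition, so $(f'f)_\sharp=f'_\sharp f_\sharp$.

Finally, a crosscap supplies a primitive vector $z$ with $z\cdot z=0$ that pairs evenly with $\mathbb Z^V$. The form is then not definite, and its determinant is divisible by $4$. So Corollary 3.3 provides the stated presentations without crosscaps. ∎

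## 7. Proof of Theorem C

Fix $\iota$. For $\xi\in\mathfrak t$, put $\bar w(\xi)=\max_{\varepsilon\in F}w(\xi+\varepsilon)$. Let $S_n=S_\Gamma(\mathfrak t,F,N-2n)$, which is the union of the cubes on which $\bar w\le n$.

The complex $\bigoplus_nC_*(S_n,S_{n-1})$ has all cubes as a basis. Its differential $\partial$ keeps only those faces on which the maximum of $\bar w$ is unchanged.

For $v\in V$ we have $\bar w(\xi+v)-\bar w(\xi)=-\xi\cdot v+O(1)$. So $\bar w$ is strictly monotone in direction $v$ wherever $|\xi\cdot v|$ is large.

Let $\square$ be a cube well inside that region which does not extend in direction $v$. Define $E_v\square$ to be the unit prism on $\square$ in the downhill $v$-direction, oriented so that $\square$ has coefficient $1$ in its boundary. Put $E_v=0$ on all other cubes. Then $E_v$ preserves the maximum of $\bar w$, and the opposite face of the prism has a strictly smaller maximum. Consequently the chain map
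$$\theta_v=\mathrm{id}-\partial E_v-E_v\partial$$
kills every cube on which $|\xi\cdot v|$ is sufficiently large.

All these operators move cubes a bounded distance. By nondegeneracy, $\max_v|\xi\cdot v|\to\infty$ as $\xi\to\infty$. So the composite $\theta$ of all the $\theta_v$ kills all but finitely many cubes. It is homotopic to the identity by a homotopy that extends to infinite chains. It follows that
$$H_*(S_n,S_{n-1})\to H^{\mathrm{lf}}_*(S_n,S_{n-1})$$
is an isomorphism of finitely generated groups, and that these groups vanish for large $|n|$.

For large $r$, the complex $C^{\mathrm{lf}}_*(S_{-r})=\varprojlim_mC^{\mathrm{lf}}_*(S_{-r},S_{-m})$ is the limit of a surjective tower of acyclic complexes. It is therefore acyclic. Long exact sequences now give
$$H^{\mathrm{lf}}_*(S_\Gamma(\iota))\cong\varprojlim_rH_*(S_0,S_{-r}),$$
naturally in $\iota$. The tower on the right is eventually constant and finitely generated.

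The right side is preserved by equivalences of diagrams, and suspension raises its degree by one. Theorem C follows from Theorem A. ∎
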